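# A Singly Exponential Fewnomial Bound at the Toric Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the zeros of sparse polynomial systems whose coefficients are series in a parameter $t$, with no assumption on the degrees and no genericity assumption. For $n$ equations in $n$ variables with $m=n+k+1$ monomials, the isolated zeros have at most $(4k+3)^kn^k$ valuations. At most $m^{2(n+1)m}$ of them have prescribed leading coefficients. In fixed dimension this gives $2^{O(m\log m)}$, where Khovanskii's method gives $2^{O(m^2)}$. As a consequence, the paths of a polyhedral homotopy with an arbitrary lifting start in a singly exponential set of directions that does not depend on the coefficients.

## 1. Introduction

Consider $n$ Laurent polynomials in $n$ variables which involve $m=n+k+1$ monomials in total:
$$p_i=\sum_{j=0}^{n+k}c_{ij}\,x^{a_j},\qquad i=1,\dots,n .$$
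For real coefficients, Khovanskii [Kh] bounded the number of nondegenerate positive zeros in terms of $n$ and $k$. The bound of Bihan and Sottile [BS], as refined in [WW], is $\frac32\,2^{\binom k2}n^k$ for $n\ge2$. Known examples have only exponentially many zeros. Whether the quadratic exponent can be made nearly linear is a central problem of fewnomial theory, even for $n=2$.

Many examples and algorithms in this area come from degenerations. One lets the coefficients depend on $t$ and passes to the *toric limit* $t\to0$. The zeros become series
$$x(t)=(\gamma_1t^{\zeta_1},\dots,\gamma_nt^{\zeta_n})+\text{higher order terms},$$
with *valuation* $\zeta\in\mathbb R^n$ and *leading coefficients* $\gamma\in(\mathbb C^*)^n$. If the valuations of the $c_{ij}$ are generic, then $\zeta$ is normal to a mixed cell and $\gamma$ is a simple zero of a binomial system. The polyhedral homotopy of Huber and Sturmfels [HS] rests on this fact. So does its real version by Ergür and de Wolff [EW], who deduce a singly exponential fewnomial bound for patchworked systems.

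Without genericity, terms can cancel to high order, and the subdivision no longer locates the zeros. This raises three questions:

1. How many valuations can the zeros have?
2. How many zeros can share one leading term?
3. For a fixed lifting, is there a short list of valuations that is valid for all coefficients?

We answer the third question in Corollary 4.1. The first two are answered by the following theorem. Here $\mathbb K$ is the field of complex Hahn series in $t$, which contains the Puiseux series.

**Theorem 1.1.** *Let the coefficients $c_{ij}\in\mathbb K$ and the exponents $a_j\in\mathbb Z^n$ be arbitrary.*

1. *The isolated zeros of $p$ in $(\mathbb K^*)^n$ have at most $(4k+3)^kn^k$ valuations.*
2. *At most $m^{2nm}$ of them, counted with multiplicity, have the same valuation and the same leading coefficients.*

*In particular, at most $m^{2(n+1)m}$ isolated zeros have prescribed leading coefficients.*

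Part (1) has the shape of the Bihan–Sottile bound, with $(4k+3)^k$ in place of $2^{\binom k2}$. It is sharp up to a factor $k^{O(k)}$, since Bihan's patchworked systems [Bi] have $\binom{n+k}{n}\ge n^k/k!$ mixed cells.

The theorem does not say how many vectors $\gamma$ are real. So it does not settle the problem over $\mathbb R$; see Section 6.

### 1.1. Rigidity

The valuation of $x(t)$ is the limit of its logarithmic derivative. Implicit differentiation writes this derivative, and all higher ones, as rational functions of the monomials $x^{a_j}$. The degrees of these functions do not depend on the exponents.

We show that the first derivative is, infinitesimally, a Lipschitz function of the next $k$ derivatives. The latter tend to zero. Hence the valuations are critical values in a limiting sense, and one application of Bézout's inequality counts them. This avoids the iterated Jacobians of Khovanskii's method, whose degrees double at every step.

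The use of logarithmic derivatives and jets goes back to Ax [Ax] and Buium [Bu]. The finiteness argument is related to bounds for asymptotic critical values [JK].

### 1.2. Connections to earlier work

Osserman and Rabinoff [OR] count the zeros above a non-transversal tropical intersection, but their count grows with the degree. Bliss and Verschelde [BV] study directions of solution paths that the tropical prevariety hides. El Hilany [El] used non-transversal intersections to construct systems with many positive zeros.

Rojas [Ro] gives fewnomial bounds over a fixed $p$-adic field. They depend on that field and do not apply in residue characteristic zero.

Part (2) bounds the number of zeros that can coalesce. If the limit point is an isolated zero of the limit system, multiplicity estimates apply [Ga, GK]. We also allow it to lie on a component of positive dimension. For Noetherian functions, this harder case is studied in [BN].

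### 1.3. Structure of the paper

Section 2 collects background. Section 3 proves the rigidity statement and Theorem 1.1. Section 4 applies the theorem to polyhedral homotopies, and Section 5 applies it to additive complexity. Section 6 lists what remains open.

## 2. Preliminaries

### 2.1. Hahn series

The field $\mathbb K=\mathbb C((t^{\mathbb R}))$ consists of the series $\sum_\lambda a_\lambda t^\lambda$ with well-ordered support in $\mathbb R$. It is algebraically closed and complete. The valuation $v(a)$ is the least exponent of $a$, and $v(0)=\infty$. We set
$$\mathcal O=\{v\ge0\},\qquad \mathfrak m=\{v>0\},\qquad U=(1+\mathfrak m)^n .$$
The *residue* of $a\in\mathcal O$ is its constant term.

Let $D=t\,\frac{d}{dt}$. The series $Da$ has no constant term, so $v(Da)\neq0$ and $D\mathcal O\subseteq\mathfrak m$. For $a\ne0$, the quotient $D^ia/a$ lies in $\mathcal O$ and has residue $v(a)^i$.

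**Lemma 2.1.** *Let $W\subset\mathbb K$ be a $\mathbb C$-subspace of dimension $r\le k$. Its nonzero elements have exactly $r$ valuations. If $0$ is not among them, then there are $y_1,\dots,y_k\in\mathcal O$ such that*
$$u=\sum_{i=1}^k y_i\,D^iu\qquad\text{for all }u\in W .$$

*Proof.* Elements with distinct valuations are linearly independent, and the filtration of $W$ by valuation has one-dimensional steps. So $W$ has a basis $u_1,\dots,u_r$ with distinct valuations, and no other valuation occurs.

Consider the equations $\sum_{i=1}^r y_i\,D^iu_l/u_l=1$ for $l=1,\dots,r$. Their matrix has entries in $\mathcal O$. Its residue $(v(u_l)^i)$ is invertible, since the $v(u_l)$ are distinct and nonzero. Hence there is a solution in $\mathcal O^r$. Put $y_i=0$ for $i>r$. ∎

### 2.2. Degrees

The *degree* of an algebraic set is the sum of the degrees of all its irreducible components. We use Bézout's inequality $\deg(Y\cap H)\le\deg Y\cdot\deg H$; see [Fu, §12.3].

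**Lemma 2.2.** *Let $Z\subseteq\mathbb K^k$ be defined by polynomials of degree at most $d$. Let $\psi=(P_1/Q,\dots,P_N/Q)$, where $Q$ and the $P_i$ have degree at most $d$. Then the closure of $\psi(Z\setminus\{Q=0\})$ has degree at most $d^k$.*

*Proof.* Consider the sum of $d^{\dim Z'}\deg Z'$ over the components $Z'$ of an algebraic set. It equals $d^k$ for $\mathbb K^k$. It does not increase under intersection with a hypersurface of degree at most $d$, so it is at most $d^k$ for $Z$. Hyperplanes pull back under $\psi$ to such hypersurfaces. Hence the image of $Z'$ has degree at most $d^{\dim Z'}\deg Z'$. ∎

### 2.3. Reduction of algebraic sets

For an algebraically closed field $\kappa\supseteq\mathbb C$, put $\mathbb K_\kappa=\kappa((t^{\mathbb R}))$. We need the following standard fact; see [Gu, §4].

**Lemma 2.3.** *For every algebraic set $Y\subseteq\mathbb K^N$ there is an algebraic set $\overline Y$ over $\mathbb C$ with $\deg\overline Y\le\deg Y$ and the following property. For every $\kappa$, the set $\overline Y(\kappa)$ consists exactly of the residues of those points of $Y(\mathbb K_\kappa)$ whose coordinates have nonnegative valuation.*

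Here $\overline Y$ is the special fiber of the closure of $Y$ over $\mathcal O$. Flatness of this closure gives both the degree bound and the lifting of points.

### 2.4. Perturbing isolated zeros

The field $\mathbb R((t^{\mathbb R}))$ is real closed, with $t$ a positive infinitesimal. Its algebraic closure is $\mathbb K$. So first-order statements transfer from $\mathbb C=\mathbb R^2$ to $\mathbb K$ by the Tarski–Seidenberg principle [BCR, Ch. 5].

**Lemma 2.4.** *Let $x\in(\mathbb K^*)^n$ be an isolated zero of $p$ of multiplicity $\mu$. For all $e\in\mathbb K^n$ of sufficiently large valuation outside a proper algebraic subset, the system $p+e$ has at least $\mu$ nondegenerate zeros in $x\cdot U$.*

*Proof.* Over $\mathbb C$, every ball around such a zero contains at least $\mu$ preimages of each sufficiently small regular value. For fixed exponents and fixed $\mu$ this statement is first-order. Transfer it to $\mathbb K$ and use the ball $|x_l'/x_l-1|<t$. The critical values lie in a proper algebraic subset. ∎

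### 2.5. Ends of a curve

**Lemma 2.5.** *Let $\Gamma\subseteq(\mathbb K^*)^n$ be an algebraic curve, and let $f$ be a Laurent polynomial that vanishes on no component of $\Gamma$. The normalization of $\Gamma$ contains finitely many disjoint annuli $\{0<v(w)<\delta\}$, called ends, with the following properties.*

1. *On each end there are $c\in\mathbb C^n\setminus\{0\}$, $\alpha\in\mathbb K^*$ and integers $b\ge1$ and $\nu$ such that*
$$x-1\in w^b(c+\mathfrak m^n),\qquad f\in\alpha w^\nu(1+\mathfrak m).$$
2. *The number of zeros of $f$ in $\Gamma\cap U$ is at most the sum of the integers $\nu$ over all ends.*

Here $\mathfrak m^n$ denotes the set of vectors with entries in $\mathfrak m$.

*Proof.* Puncture the smooth projective model of $\Gamma$ at the zeros and poles of $f$ and of those $x_l-1$ that are not identically zero. Choose a skeleton of the punctured curve [BPR].

The preimage of $U$ is the set where $g=\min_lv(x_l-1)$ is positive. The function $g$ is piecewise linear on the skeleton, with integer slopes. The ends are the annuli over short open segments on which $g$ increases from $0$.

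A unit on an annulus is a monomial in $w$ times a function with values in $1+\mathfrak m$. This gives (1) for small $\delta$. Since $f$ has no poles over $U$, (2) follows from the slope formula [BPR, §5]. ∎

## 3. Rigidity of Zeros

### 3.1. The rigidity statement and an example

After division by a monomial we have
$$p_i=c_{i0}+\sum_{j=1}^{n+k}c_{ij}x^{a_j}.$$
We call this a system of *type* $(n,k)$. Repeated exponents and zero coefficients are allowed. For $q\in(\mathbb C^*)^{n+k}$, the *rescaling* $p^q$ arises by replacing each $x^{a_j}$ with $q_jx^{a_j}$.

Introduce variables $z_1,\dots,z_{n+k}$ and set
$$L_i(z)=c_{i0}+\sum_jc_{ij}z_j,\qquad M(z)=\Big(\sum_jc_{ij}z_ja_{jl}\Big)_{i,l=1}^n,\qquad J=\det M .$$
Let $X=\{L_1=\dots=L_n=0\}$. A nondegenerate zero $x$ of a rescaling $p^q$ gives a point $z=(q_jx^{a_j})_j$ of $X$ with $J(z)\ne0$. We call such a point *marked*.

We may assume that a marked point exists. Then the $a_j$ span $\mathbb C^n$, and $X$ is an affine space of dimension $k$. Let $T=\{w:\sum_jc_{ij}w_j=0\text{ for all }i\}$ be its tangent space.

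Let $z$ be marked. For $u\in\mathbb C^{n+k}$ define $\xi\in\mathbb K^n$ and $w\in T$ by
$$M(z)\,\xi=-\Big(\sum_jc_{ij}z_ju_j\Big)_i,\qquad w_j=z_j\,(u_j+a_j\cdot\xi).\tag{3.1}$$
We call these vectors $w$ the *variations* at $z$. They describe how $z$ moves when $q$ is changed infinitesimally.

**Proposition 3.1.** *Let $s\in\{0,1\}$, and let $\varphi=P/J$ with $P\in\mathbb K[z]$ of degree at most $n+s$. Call a marked point $z$ rigid for $\varphi$ if $\varphi(z)\in\mathcal O$ and $v(d\varphi(w))\neq0$ for every variation $w$ at $z$. Then the residues of $\varphi$ at rigid points take at most $((4k+3)n+s)^k$ values.*

The next example shows valuations that the proposition will count and that the subdivision misses.

**Example 3.2.** Let
$$p_1=x_2-1-x_1,\qquad p_2=x_1x_2^2-\alpha x_1-\beta x_1^2-t,\qquad \alpha,\beta\in\mathbb C^* .$$
Eliminating $x_2$ gives $(1-\alpha)x_1+(2-\beta)x_1^2+x_1^3=t$. A zero with $v(x_1)>0$ has valuation

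- $(1,0)$ if $\alpha\ne1$,
- $(\frac12,0)$ if $\alpha=1$ and $\beta\ne2$,
- $(\frac13,0)$ if $\alpha=1$ and $\beta=2$.

The lifting is the same in all three cases, and only $(1,0)$ belongs to a full-dimensional cell of its subdivision. The last case includes the positive real path $(t^{1/3},1+t^{1/3})$.

### 3.2. Differentiating the zeros

Let $L^D$ arise from $L=(L_1,\dots,L_n)$ by applying $D$ to the coefficients, and put
$$\Lambda(z)=-M(z)^{-1}L^D(z).$$
By Cramer's rule, each coordinate of $\Lambda$ is a polynomial of degree at most $n$ divided by $J$. Extend $D$ to a derivation $\mathcal D$ of $\mathbb K[z,1/J]$ by
$$\mathcal Dz_j=(a_j\cdot\Lambda)\,z_j .$$

**Lemma 3.3.** *Let $z$ be the marked point of a zero $x$.*

1. *The variations at $z$ form a $\mathbb C$-space of dimension at most $k$. They span $T$ over $\mathbb K$.*
2. *We have $\Lambda(z)=(Dx_l/x_l)_l$, and $d\Lambda(w)=D\xi$ for $w,\xi$ as in (3.1).*
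3. *For every $\psi\in\mathbb K[z,1/J]$ and every variation $w$,*
$$(\mathcal D\psi)(z)=D(\psi(z)),\qquad d(\mathcal D\psi)(w)=D(d\psi(w)).$$
4. *Every nonzero variation has $v(w_j/z_j)\le0$ for some $j$.*

*Proof.* (1) If $u_j=a_j\cdot e$ with $e\in\mathbb C^n$, then $\xi=-e$ and $w=0$. These $u$ form a space of dimension $n$, which gives the dimension bound. Formula (3.1) extends to a $\mathbb K$-linear map $\mathbb K^{n+k}\to T$. This map is onto, since $w\in T$ is the image of $(w_j/z_j)_j$.

(2) and (3). We work in $\mathbb K[\eta]$ with $\eta^2=0$ and $D\eta=0$. Put
$$\tilde z=z+\eta w,\qquad\tilde\lambda=(Dx_l/x_l)_l+\eta\,D\xi .$$
Then $\tilde z_j=q_jx^{a_j}\big(1+\eta(u_j+a_j\cdot\xi)\big)$. Since $q_j$ and $u_j$ are constants, $D\tilde z_j=(a_j\cdot\tilde\lambda)\tilde z_j$.

Applying $D$ to $L(\tilde z)=0$ now gives $L^D(\tilde z)+M(\tilde z)\tilde\lambda=0$. Thus $\tilde\lambda=\Lambda(\tilde z)$, which is (2).

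It follows that $D\tilde z_j=(\mathcal Dz_j)(\tilde z)$. By the chain rule, $D(\psi(\tilde z))=(\mathcal D\psi)(\tilde z)$. Comparing the coefficients of $1$ and $\eta$ gives (3).

(4) Suppose that $u_j+a_j\cdot\xi\in\mathfrak m$ for all $j$. As the $a_j$ span $\mathbb C^n$, we get $\xi\in\mathcal O^n$. Taking residues shows that $u_j=a_j\cdot e$ for some $e\in\mathbb C^n$. Hence $w=0$. ∎

### 3.3. A degree estimate

Fix $\varphi$ as in Proposition 3.1. Put $\varphi_i=\mathcal D^i\varphi$ and $d=(4k+3)n+s$.

For a polynomial $Q$, the product $J\cdot\mathcal DQ$ is a polynomial of degree at most $\deg Q+n$. By the quotient rule and induction,
$$\varphi_i=P_i/J^{2i+1},\qquad\deg P_i\le(2i+1)n+s.\tag{3.2}$$

Let $\partial_1,\dots,\partial_k$ be the directional derivatives along a basis of $T$. Define an algebraic set $I$, in the coordinates $(z,g,h_0,\dots,h_k,y_1,\dots,y_k)$, by
$$z\in X,\qquad gJ(z)=1,\qquad h_i=\varphi_i(z),$$
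$$\partial_r\varphi_0=\sum_{i=1}^ky_i\,\partial_r\varphi_i\qquad(r=1,\dots,k).\tag{3.3}$$

**Lemma 3.4.** $\deg I\le d^k$.

*Proof.* The set $I$ is cut out by the $k$ equations (3.3) in a smooth variety of dimension $2k$. So all its components have dimension at least $k$. Therefore $\deg I=\deg(I\cap H)$ for a generic affine subspace $H$ of codimension $k$.

Such a subspace expresses each $y_i$ as an affine function of $(z,g,h)$. By (3.2), every coordinate on $I\cap H$ is then a polynomial in $z$ of degree at most $(2k+1)n+1$, divided by $J^{2k+1}$.

Each $\partial_r\varphi_i$ is a polynomial of degree at most $(2k+2)n+s-1$, divided by $J^{2k+2}$. Substitute the $y_i$ in (3.3) and multiply by $J^{4k+3}$. This gives polynomial equations of degree at most $d$ on $X\cong\mathbb K^k$. Now apply Lemma 2.2. ∎

### 3.4. Proof of Proposition 3.1

It suffices to treat finitely many rigid points.

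*Step 1: rigid points lift to $I$.* Let $z$ be rigid, and let $W$ be the space of the values $d\varphi(w)$ on variations. By Lemma 3.3(1), $\dim_{\mathbb C}W\le k$. Lemmas 2.1 and 3.3(3) give $y_i\in\mathcal O$ with
$$d\varphi_0(w)=\sum_{i=1}^ky_i\,D^i\big(d\varphi(w)\big)=\sum_{i=1}^ky_i\,d\varphi_i(w)$$
for all variations $w$. These span $T$, so (3.3) holds.

We obtain a point of $I$ with $y\in\mathcal O^k$, with $h_0=\varphi(z)\in\mathcal O$, and with $h_i=D^ih_0\in\mathfrak m$ for $i\ge1$.

*Step 2: reduction.* Multiply the coordinates $z$ and $g$ by a large power of $t$, so that our finitely many points have all coordinates in $\mathcal O$. This does not change $\deg I$. Form $\overline I$ in these coordinates, as in Lemma 2.3. The residues of our points lie in
$$Z=\overline I\cap\{h_1=\dots=h_k=0\}.$$
By Lemma 3.4 and Bézout's inequality, $Z$ has at most $d^k$ irreducible components. It remains to show that $h_0$ is constant on each of them.

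*Step 3: constancy.* Suppose $h_0$ is not constant on a component $Z'$. Let $\kappa$ be the algebraic closure of $\mathbb C(Z')$. Since $h_0\in\kappa$ is transcendental over $\mathbb C$, there is a $\mathbb C$-derivation $\partial$ of $\kappa$ with $\partial h_0=1$.

Let $\partial$ act on $\mathbb K_\kappa$ coefficient by coefficient. This is a derivation. It vanishes on $\mathbb K$, preserves the valuation ring, and commutes with taking residues.

By Lemma 2.3, the generic point of $Z'$ lifts to a point of $I(\mathbb K_\kappa)$. At this point $L(z)=0$, so the vector $\partial z$ lies in $T\otimes\mathbb K_\kappa$. The chain rule and (3.3) give
$$\partial h_0=d\varphi_0(\partial z)=\sum_{i=1}^ky_i\,d\varphi_i(\partial z)=\sum_{i=1}^ky_i\,\partial h_i .$$
The left side has residue $1$. The right side has residue $0$, because $v(y_i)\ge0$ and $h_1,\dots,h_k$ have residue $0$. This is a contradiction. ∎

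### 3.5. Valuations and clusters

We apply Proposition 3.1 to two functions. The first yields Theorem 1.1(1), for all rescalings at once.

**Proposition 3.5.** *The isolated zeros of all rescalings $p^q$ together have at most $(4k+3)^kn^k$ valuations.*

*Proof.* Take finitely many such zeros with distinct valuations. By Lemma 2.4 we may assume they are nondegenerate, after one common perturbation of the constant terms.

Choose $\ell\in\mathbb C^n$ separating their valuations, and let $\varphi=\ell\cdot\Lambda$. Here $s=0$. By Lemma 3.3(2), $\varphi(z)$ lies in $\mathcal O$ and has residue $\ell\cdot v(x)$. Moreover $d\varphi(w)=D(\ell\cdot\xi)$ never has valuation $0$. So every marked point is rigid, and Proposition 3.1 applies. ∎

The second function shows that a cluster of zeros splits into few subclusters.

**Proposition 3.6.** *Let $\varepsilon>0$. Consider the nondegenerate zeros $x$ of $p$ with $v(x_l-1)\ge\varepsilon$ for all $l$. The residues of the vectors $t^{-\varepsilon}(x-1)$ take at most*
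$$B(n,k)=((4k+3)n+1)^k$$
*values.*

*Proof.* Take finitely many such zeros with distinct residues $\rho\in\mathbb C^n$. At their marked points, $t^{-\varepsilon}(z_j-1)$ lies in $\mathcal O$ and has residue $a_j\cdot\rho$. Choose $\ell\in\mathbb C^{n+k}$ such that $\sum_j\ell_ja_j$ separates the vectors $\rho$.

Let $S$ be the set of finite valuations of the elements $w_j$ and $\sum_j\ell_jw_j$, where $w$ runs over all variations at these points. By Lemma 2.1, $S$ is finite. Choose $\theta_1,\dots,\theta_{n+k}\in(0,\varepsilon)$ such that the sets $S,S+\theta_1,\dots,S+\theta_{n+k}$ are pairwise disjoint. Put
$$\varphi=t^{-\varepsilon}\sum_j(\ell_j+t^{\theta_j})(z_j-1).$$
This function has the required form with $s=1$. Its values at our points lie in $\mathcal O$ and have distinct residues.

For a variation $w\ne0$ we have
$$t^{\varepsilon}d\varphi(w)=\Big(\sum_j\ell_jw_j\Big)+t^{\theta_1}w_1+\dots+t^{\theta_{n+k}}w_{n+k}.$$
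The nonzero summands have distinct valuations, so they do not cancel. By Lemma 3.3(4), $v(w_j)\le0$ for some $j$. Hence $v(d\varphi(w))\le\theta_j-\varepsilon<0$. All our points are rigid, and Proposition 3.1 applies. ∎

### 3.6. Completing the proof of Theorem 1.1

Let $N(n,k)$ be the supremum of the number of nondegenerate zeros in $U$, over all systems of type $(n,k)$. Put $N(0,k)=1$.

**Lemma 3.7.** $N(n,k)\le B(n,k)\,N(n-1,k+1)$.

*Proof.* Let $\Gamma$ be the union of the components of $\{p_1=\dots=p_{n-1}=0\}$ that contain a nondegenerate zero of $p$. It is a curve. Outside a finite subset, $\Gamma$ is smooth and $dp_1,\dots,dp_{n-1}$ are independent on it. Apply Lemma 2.5 with $f=p_n$. The number of nondegenerate zeros in $U$ is at most $\sum\nu$.

We first show that $\nu\le B(n,k)\,b$ on each end. Assume $\nu>0$. Fix $\delta'\in(0,\delta)$ and choose $e\in\mathbb K$ with $v(e)=v(\alpha)+\nu\delta'$. By Hensel's lemma, $p_n=e$ has $\nu$ solutions on the end with $v(w)=\delta'$. Their leading coefficients differ by the $\nu$-th roots of unity.

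For all but finitely many $e$, these solutions are nondegenerate zeros of $(p_1,\dots,p_{n-1},p_n-e)$. This system has type $(n,k)$. With $\varepsilon=b\delta'$, the residues of $t^{-\varepsilon}(x-1)$ at these zeros take $\nu/\gcd(\nu,b)\ge\nu/b$ values. Proposition 3.6 gives the claim.

We next show that $\sum b\le N(n-1,k+1)$. Choose a primitive $\beta\in\mathbb Z^n$ with $\beta\cdot c\ne0$ for every end. Then on each end
$$x^\beta-1\in(\beta\cdot c)\,w^b(1+\mathfrak m).$$
So for small $\varepsilon>0$, the equation $x^\beta=1+t^\varepsilon$ has $b$ solutions on that end. If $\varepsilon$ avoids finitely many values, these $\sum b$ solutions are distinct points of $U$. They are then nondegenerate zeros of $(p_1,\dots,p_{n-1},x^\beta-1-t^\varepsilon)$.

Make a monomial change of coordinates with $x_n=x^\beta$; it preserves $U$. Substituting $x_n=1+t^\varepsilon$ in $p_1,\dots,p_{n-1}$ gives a system of type $(n-1,k+1)$. ∎

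Both sides of Lemma 3.7 concern systems with the same number $m$ of monomials. Whenever $n'\ge1$ and $n'+k'+1=m$, we have
$$(4k'+3)n'+1\le4(k'+1)n'\le m^2 .$$
Applying the lemma $n$ times therefore gives $N(n,k)\le m^{2nm}$.

The points with a given valuation and given leading coefficients form a coset of $U$. Scaling the variables moves this coset to $U$. By Lemma 2.4 we may pass from isolated zeros with multiplicity to nondegenerate zeros; the balls in its proof can be shrunk so that they are disjoint. This proves part (2). The last assertion follows because $(4k+3)^kn^k\le m^{2m}$. ∎

## 4. Polyhedral Homotopy Without Genericity

Let $A_1,\dots,A_n\subset\mathbb Z^n$ be finite sets with at least two elements each. Let $\omega_i:A_i\to\mathbb R$ be arbitrary lifting functions. The associated homotopy is
$$p_i(t,x)=\sum_{\alpha\in A_i}c^{(i)}_\alpha\,t^{\omega_i(\alpha)}x^\alpha,\qquad c^{(i)}_\alpha\in\mathbb C^*.$$

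**Corollary 4.1.** *Let $k=\sum_i(\#A_i-2)$. There is a set $\mathcal Z\subset\mathbb R^n$ of at most $(4k+3)^kn^k$ vectors, depending only on the $A_i$ and $\omega_i$, which contains the valuation of every isolated zero of this homotopy for every choice of coefficients.*

*Proof.* Divide each equation by one of its terms. The remaining $n+k$ terms give a system of type $(n,k)$. Changing the coefficients is a rescaling, so Proposition 3.5 applies. ∎

For a generic lifting one may take the normals of the mixed cells as $\mathcal Z$. Example 3.2 shows that other liftings need further vectors.

The theorem also constrains ordinary complex systems, uniformly in their coefficients.

**Corollary 4.2.** *Fix the exponents $a_0,\dots,a_{n+k}$. There are $R,\delta>0$ such that the following hold for all complex coefficients.*

1. *The vectors $(\log|x_1|,\dots,\log|x_n|)$ of the isolated zeros in $(\mathbb C^*)^n$ lie in $(4k+3)^kn^k$ cubes of side $R$.*
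2. *For every $x'\in(\mathbb C^*)^n$, at most $m^{2nm}$ isolated zeros satisfy $|x_l/x_l'-1|<\delta$ for all $l$.*

*Proof.* Suppose (1) fails for all $R$. Then for every $r>1$ some system has $(4k+3)^kn^k+1$ isolated zeros, any two of which differ in the modulus of some coordinate by a factor greater than $r$. This statement is first-order. Transfer it to $\mathbb K$ and take $r=1/t$. The zeros then have distinct valuations, contradicting Theorem 1.1(1).

For (2), argue in the same way with $\delta=t$ and Theorem 1.1(2). ∎

## 5. Remarks on Complexity

The $\tau$-conjecture for Newton polygons [KPTT] predicted polynomially many edges for sums of products of sparse polynomials. It was recently disproved [Fr]. Theorem 1.1 gives an upper bound in a much stronger model of computation, in which only additions are charged.

A nonzero $f\in\mathbb K[x]$ has *additive complexity* at most $\sigma$ if there are nonzero polynomials $y_0=x,y_1,\dots,y_\sigma$ with the following properties. Each $y_j$ is a binomial in $y_0,\dots,y_{j-1}$, and $f$ is a constant times a monomial in $y_0,\dots,y_\sigma$. The exponents are unrestricted. For real roots, Khovanskii's theorem gives a bound $2^{O(\sigma^2)}$ [Ri].

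**Corollary 5.1.** *The nonzero roots of such an $f$ have at most $\sigma(2\sigma)^{2\sigma-2}$ valuations, for $\sigma\ge1$. Equivalently, the lower Newton polygon of $f$ has at most this many edges.*

*Proof.* Let $x\neq0$ be a root, and let $j\ge1$ be minimal with $y_j(x)=0$. Then $(y_0(x),\dots,y_{j-1}(x))$ is an isolated torus zero of $j-1$ trinomials and one binomial. After dividing each equation by a monomial, this system has type $(j,j-1)$. By Theorem 1.1(1), such roots have at most $((4j-1)j)^{j-1}$ valuations. Sum over $j\le\sigma$. ∎

Exponential growth does occur. Let $G(x)=(x+t/x)^2$. If $v(y)=\lambda\in(0,1)$, then $y$ has preimages under $G$ of valuations $\lambda/2$ and $1-\lambda/2$. So the numerator of $G^{\circ\sigma}(x)-t^{1/3}$ has roots with $2^\sigma$ valuations. Its additive complexity is at most $\sigma+1$.

## 6. Discussion and Outlook

Three questions remain open.

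1. Is the number of nondegenerate positive zeros of a real system at most $2^{O(m\log m)}$?
2. Can the factor $n$ be removed from the exponent in Theorem 1.1(2)?
3. Can $(4k+3)^kn^k$ be replaced by $C^{m}$?

We have not answered the first question, even for $n=2$. By Corollary 4.2, a counterexample in fixed dimension needs more than widely separated zeros and tight clusters. It must have many zeros at logarithmic distances between $\delta$ and $R$. These constants depend on the exponents, and our argument says nothing about that range. For a system that does not depend on $t$, the nonzero variations have valuation $0$, so the position of a zero is not rigid.

For the second question, Proposition 3.6 is singly exponential in every dimension. The loss arises only because Lemma 3.7 uses it $n$ times.

For the third, a factor $k^k$ comes from the growth of the degrees in (3.2). A positive answer would show that arbitrary degenerations, like patchworked ones, have at most $2^{O(m)}$ starting directions.
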